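\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cK{\mathcal K}
\def\cG{\mathcal G}
\def\cR{\mathcal R}
\def\cM{\mathcal M}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title{Counting prime Fano threefolds of genus 12 over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

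\begin{document}

\begin{abstract}
We count prime Fano threefolds of genus 12 ($V_{22}$-varieties) over finite fields of every characteristic. Weighted by automorphisms, their number over $\F_q$ is $(q^8-q^7-q^3+q^2-1)/(q^2-1)$. Those with finite geometric automorphism group contribute $(q-1)(q^5+q^3+q-1)$. As an application, we determine the Hodge--Deligne polynomial of their moduli stack over $\C$. The proof extends the two-ray game for conics to singular conics, and shows that the conics on a $V_{22}$-variety form a projective plane in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A prime Fano threefold is a smooth projective threefold $X$ whose geometric Picard group is generated by the ample divisor $-K_X$. Its genus $g$ is defined by $(-K_X)^3=2g-2$, and is at most $12$. This bound is classical over $\C$ (see \cite{IP}) and is due to Tanaka in positive characteristic (\cite{Tan1}, \cite{Tan2}). The threefolds of genus $12$ are called \emph{$V_{22}$-varieties}. They have the Betti numbers of $\P^3$, but they depend on six parameters.

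In this paper, we determine how many $V_{22}$-varieties there are over a finite field. Over $\C$, their moduli space is birational to that of plane quartics (\cite{Muk}, \cite{Sch}). Such a description can predict only the leading term $q^6$ of the answer, since an exact count has to include every special member.

\subsection{The mass formula}

The \emph{mass} of a class of objects over $\F_q$ is the sum of $1/\#\Aut$ over their isomorphism classes. Our main theorem is the following.

\begin{thm}[Theorems \ref{thm:mass} and \ref{thm:finite}]\label{thm:intro1}
Let $q$ be any prime power.
\begin{enumerate}
\item The mass of $V_{22}$-varieties over $\F_q$ is
\[
\sum_{X}\frac{1}{\#\Aut(X)}=\frac{q^8-q^7-q^3+q^2-1}{q^2-1}.
\]
\item The mass of those $X$ for which $\Aut(X_{\overline{\F}_q})$ is finite is
\[
(q-1)(q^5+q^3+q-1).
\]
\end{enumerate}
\end{thm}

For example, the mass over $\F_2$ is $41$. Neither formula depends on the characteristic, although the list of $V_{22}$-varieties with infinite automorphism group changes in characteristics two and five.

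\subsection{Conics and the complex moduli stack}

We obtain Theorem \ref{thm:intro1} by counting pairs consisting of a $V_{22}$-variety and a conic on it.

\begin{thm}[Theorems \ref{thm:plane} and \ref{thm:pairs}]\label{thm:intro2}
\begin{enumerate}
\item Over an algebraically closed field, the Hilbert scheme of conics on a $V_{22}$-variety is isomorphic to $\P^2$.
\item The mass of pairs $(X,C)$ over $\F_q$, where $X$ is a $V_{22}$-variety and $C\subset X$ is a conic of a given geometric type, is
\[
\begin{cases}
q^8-q^7+q^6-2q^5+q^4-3q^3+5q^2-3q+1-\dfrac{2q-1}{q^2-1} & \text{for smooth conics},\\[4pt]
q^7+q^3-3q^2+2q+1 & \text{for pairs of distinct lines},\\[2pt]
q^5-\dfrac{q^3}{q-1} & \text{for double lines}.
\end{cases}
\]
\end{enumerate}
\end{thm}

In characteristic zero, (1) is known (\cite{KS}, \cite[Theorem 1.1.1]{KPS}), and our proof uses that case.

Let $\cM$ be the moduli stack of complex $V_{22}$-varieties, and $\cM^{\mathrm{fin}}$ the open substack where the automorphism group is finite. By Katz's theorem, Theorem \ref{thm:intro1} gives their compactly supported Hodge--Deligne polynomials (a rational function in the case of $\cM$).

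\begin{cor}[Corollary \ref{cor:E}]
With $t=uv$, we have
\[
E(\cM;u,v)=\frac{t^8-t^7-t^3+t^2-1}{t^2-1},\qquad
E(\cM^{\mathrm{fin}};u,v)=(t-1)(t^5+t^3+t-1).
\]
\end{cor}

We do not determine the individual Betti numbers.

\begin{rem}
Exact counts over finite fields are known for several moduli spaces of curves and surfaces, for instance curves of genus three \cite{Ber}, cubic surfaces \cite{Das}, and del Pezzo surfaces of degrees three and four \cite{BG}.

For $V_{22}$-varieties, the closest earlier result is due to Ito, Kanemitsu, Takamatsu and Y.~Tanaka \cite[Theorems 1.1 and 1.2]{IKTT}. They classify and count the members with positive-dimensional automorphism group, which form a one-parameter family together with at most two further geometric isomorphism classes. Over $\C$, the boundary of the K-moduli space is studied in \cite{KLPZ}. To our knowledge, neither the point count nor the Hodge--Deligne polynomial of the six-dimensional family was known.
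\end{rem}

\subsection{Methods}

The two-ray game for a smooth conic replaces a pair $(X,C)$ by a quadric threefold with a rational sextic curve. It goes back to Takeuchi \cite{Tak}. We use it, together with the game for a line, in the form established over arbitrary fields in \cite{IKTT}, which builds on \cite{Tan2}. Since the game is reversible, it preserves masses. We count the sextics by inclusion--exclusion over singular points, a standard device in point counting (cf.\ \cite{Ber}).

The number of smooth conics on $X$ depends on $X$, so singular conics must be counted as well. A pair of conjugate lines has no rational component from which a game could start. We therefore compose the game for one of the lines with a projection, and prove that the result is symmetric in the two lines. It then descends to $\F_q$. (For other links along two lines, see \cite{Fuj}.) Finally, Theorem \ref{thm:intro2} (1) allows us to divide by $q^2+q+1$.

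\subsection{Organization of the paper}

In Section \ref{sec:prelim}, we review the known two-ray games and collect elementary counts on a quadric threefold. In Section \ref{sec:sextics}, we count smooth rational sextics and pairs of twisted cubics on it. In Section \ref{sec:games}, we treat singular conics and the Hilbert scheme of conics. In Section \ref{sec:count}, we prove the mass formulas.

\subsection*{Notations and Convention}

\begin{itemize}
\item We set $\gamma:=\#\PGL_2(\F_q)=q^3-q$. In counting arguments, objects are defined over $\F_q$ unless stated otherwise. A bar on an object over $\F_{q^2}$ denotes its conjugate.
\item A conic is a closed subscheme with Hilbert polynomial $2t+1$. It is a plane curve, possibly singular. The linear span of a subscheme $T$ is denoted by $\spn T$.
\item Divisors on $\P^1$ are effective. For such a divisor $D$, we write $r(D)$ for the number of rational points in its support, $\varphi(D)$ for $\#H^0(\cO_D)^\times$, and $\mu(D)$ for the M\"obius function. We write $D\perp D'$ if the supports are disjoint. We use the same letter for a divisor and for a binary form defining it.
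\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Reviews of two-ray games}

A $V_{22}$-variety is embedded in $\P^{13}$ by $|-K_X|$ as an intersection of quadrics (\cite{IP}, \cite{Tan1}). Over an algebraically closed field it contains a line, and in positive characteristic it lifts to the Witt vectors (\cite[Corollary 4.14 and Proposition 4.15]{IKTT}). The normal bundle of a line is $\cO\oplus\cO(-1)$ or $\cO(1)\oplus\cO(-2)$ (see \cite[Definition 4.21]{IKTT}). The line is called \emph{ordinary} in the first case and \emph{special} in the second.

A \emph{$V_5$-variety} is a quintic del Pezzo threefold. Over an algebraically closed field, it is a linear section $\Gr(2,5)\cap\P^6$ (\cite{IP}, \cite{Meg}). A curve $\Gamma\subset\P^4$ is \emph{quadratically normal} if $H^0(\cO_{\P^4}(2))\to H^0(\cO_\Gamma(2))$ is surjective.

\begin{thm}[{\cite[Propositions 4.10, 4.11, 4.16, 4.18 and Lemma 4.17]{IKTT}}]\label{thm:games}
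Let $X$ be a $V_{22}$-variety over a field.
\begin{enumerate}
\item The blow-up of a smooth conic $C\subset X$ flops to the blow-up of a smooth quadric threefold $Q$ along a quadratically normal smooth sextic $\Gamma$ of genus $0$.
\item The blow-up $\widetilde X$ of a line $L\subset X$ flops to the blow-up $\tau\colon\widetilde Y\to Y$ of a $V_5$-variety along a smooth rational quintic $Z$. Every smooth rational quintic on $Y$ spans a hyperplane of $\P^6$.
\end{enumerate}
In both cases the flopping contraction is the anti-canonical morphism, and the construction can be reversed starting from any pair $(Q,\Gamma)$ or $(Y,Z)$ as above.
\end{thm}

These constructions commute with isomorphisms, so they are equivalences of groupoids. In (2), we denote the exceptional divisors by $E_L\subset\widetilde X$ and $E_Z\subset\widetilde Y$, and the hyperplane class of $Y$ by $H_Y$. The strict transform $F\subset\widetilde Y$ of $E_L$ is also the strict transform of $F_Y:=Y\cap\spn Z$, and
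\begin{equation}\label{eq:classes}
F\sim H_Y-E_Z,\qquad -K_{\widetilde Y}\sim H_Y+F
\end{equation}
(see the proof of \cite[Proposition 4.18]{IKTT}).

We also need the projection of $Y$ from a line. The blow-up of a line $l$ on a $V_5$-variety is a Fano threefold of Picard rank $2$ and degree $34$. So is the blow-up of a twisted cubic $\Gamma$ on a smooth quadric threefold. By the classification (No.~2-26 in \cite{IP} and \cite{AT}), these are the two extremal contractions of the same threefolds. Hence, over an algebraically closed field, there is an equivalence between pairs $(Y,l)$ and pairs $(Q,\Gamma)$ such that
\begin{equation}\label{eq:projection}
\mathrm{Bl}_l Y=\mathrm{Bl}_\Gamma Q,\qquad H_Q\sim H_Y-E_l,\qquad E_\Gamma\sim H_Y-2E_l.
\end{equation}
Here $E_l$ is the strict transform of $Q\cap\spn\Gamma$. We denote the image of $E_\Gamma$ in $Y$ by $T_l$. It is the only hyperplane section that is singular along $l$, and it is smooth outside $l$.

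\subsection{Quadric threefolds over finite fields}

All smooth quadric threefolds over $\F_q$ are isomorphic. We take $Q$ to be the Grassmannian of Lagrangian planes in a four-dimensional symplectic space $V$, with tautological subbundle $\cS$. We have
\[
N:=\#Q(\F_q)=(q+1)(q^2+1),\qquad \#\Aut(Q)=Nq^3(q-1)\gamma.
\]
The mass of a class of structures on a quadric threefold is their number on $Q$ divided by $\#\Aut(Q)$. For a class of maps $\P^1\to Q$, we also divide by $\gamma$.

The lines on $Q$ are the zero loci of the sections $v\in V\simeq H^0(\cS^\vee)$. A singular hyperplane section is the quadric cone $\{\Lambda\mid\Lambda\cap\Lambda_0\ne0\}$ with vertex $\Lambda_0$. A smooth one is geometrically $\P(V_1)\times\P(V_2)$ for an orthogonal decomposition $V=V_1\oplus V_2$, and $\cS$ restricts to $\cO(-1,0)\oplus\cO(0,-1)$ on it. We use the following elementary counts. Pairs are ordered, and two points are called \emph{opposite} if no line of $Q$ contains both.
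\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
 & \text{number} & 1/\text{mass}\\ \hline
\text{points, or lines} & N & q^3(q-1)\gamma\\
\text{split smooth hyperplane sections} & q^2(q^2+1)/2 & 2\gamma^2\\
\text{non-split smooth hyperplane sections} & q^2(q^2-1)/2 & 2(q^6-q^2)\\
\text{pairs of rational opposite points} & q^3N & (q-1)\gamma\\
\text{pairs of conjugate opposite points} & q^3(q-1)(q^2+1) & (q+1)\gamma\\
\text{pairs of distinct incident rational lines} & q(q+1)N & q^3(q-1)^2\\
\text{pairs of distinct incident conjugate lines} & q(q-1)N & q^3(q^2-1)
\end{array}
\end{equation}

For $d\geq1$, there are $m_d:=q^{2d-2}\gamma$ maps $\P^1\to\P^1$ of degree $d$. More generally, $\cO(k)\oplus\cO(-k)$ has $m_d$ line subbundles of degree $-d$ if $0\le k<d$, and $q^{2d+1}$ if $k=d$. There are $Nq^{4d-3}(q^3-1)$ maps $\P^1\to\P^3$ of degree $d$. These formulas follow by removing common factors from tuples of binary forms, using $\sum_D\mu(D)t^{\deg D}=(1-t)(1-qt)$.

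We say that $f\colon\P^1\to Q$ has \emph{type} $(a,b)$ if $f^*\cS\simeq\cO(-a)\oplus\cO(-b)$. The maps with $b=0$ are those whose image lies in a line. The maps of type $(1,1)$ are the parametrized smooth conics.

\begin{lem}\label{lem:dd}
Let $d\ge1$.
\begin{enumerate}
\item The number of maps of type $(d,d)$ is $(q^2+1)\,m_d\,(q^{4d}-q^{4d-3}+q^{2d-1})$.
\item Exactly $m_dq^{2d+1}$ of them have image in a given singular hyperplane section, and these miss its vertex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $f$ of type $(d,d)$, there are $q+1$ subbundles $u\simeq\cO(-d)$ of $f^*\cS$. Conversely, take a subbundle $u\simeq\cO(-d)$ of $V\otimes\cO$ and a subbundle $\cO(-d)$ of $u^\perp/u$. They define a Lagrangian subbundle, which is isomorphic to $\cO(-d)^2$.

Write $u^\perp/u\simeq\cO(k)\oplus\cO(-k)$ with $k\ge0$. The preimage of $\cO(k)$ in $V\otimes\cO$ has degree $k-d$. Hence $k\le d$, with equality if and only if $u$ lies in a constant Lagrangian plane. The number of pairs $(f,u)$ is therefore
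\[
Nq^{4d-3}(q^3-1)\,m_d+Nm_d\,(q^{2d+1}-m_d),
\]
and we divide by $q+1$.

(2) Let $\Lambda_0$ be the vertex. Then $f^*\cS$ meets $\Lambda_0\otimes\cO$ in a line subbundle $u\simeq\cO(-k)$ with $k\ge d$. The quotient $f^*\cS/u\simeq\cO(k-2d)$ maps non-trivially to $u^\perp/\Lambda_0\simeq\cO(-k)$. Thus $k=d$ and this map is an isomorphism, so $f$ misses the vertex. There are $m_d$ choices of $u$. For each of them, the choices of $f$ form a torsor under $H^0(\cO(2d))$.
\end{proof}

We finally record that a divisor $D$ of degree $2$ has $\varphi(D)=q^2-1-(q-1)r(D)$. For a rational point $b$, we obtain
\begin{equation}\label{eq:phi}
\sum_{\deg D=2}\varphi(D)=q\gamma,\qquad \sum_{\deg D=2,\ b\notin D}\varphi(D)=q^3(q-1).
\end{equation}

\section{Sextic curves in quadric threefolds}\label{sec:sextics}

\subsection{Smooth rational sextics}

We call a map $f\colon\P^1\to Q$ \emph{good} if it has type $(3,3)$ and its image spans $\P^4$.

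\begin{lem}\label{lem:good}
An embedding $f\colon\P^1\to Q$ of degree $6$ has quadratically normal image if and only if it is good.
\end{lem}

\begin{proof}
A quadratically normal rational sextic spans $\P^4$, because $h^0(\cO_{\P^3}(2))<13$. It has no $4$-secant line, because quadrics do not separate a collinear scheme of length $4$. Conversely, a non-degenerate smooth rational sextic in $\P^4$ without a $4$-secant line is $3$-regular by \cite[Theorem 3.1]{GLP}, hence quadratically normal.

A $4$-secant line lies on $Q$, so it corresponds to a vector $v\in V$ which has at least four zeros as a section of $f^*\cS^\vee$. This is impossible in type $(3,3)$. In type $(a,b)$ with $b\le2$, a non-zero vector in the kernel of $V\to H^0(\cO(b))$ has $a\ge4$ zeros.
\end{proof}

We say that $f$ \emph{contracts} a divisor $D$ if $f|_D$ factors through a reduced point. Let $f$ be good. Projecting from the span of one, two or three points of the image, we see that the sum of the lengths of one, two or three distinct geometric fibers is at most $3$, $4$ or $5$, respectively. Hence, if $f$ is not an embedding, its fibers of length greater than $1$ are one or two fibers of length $2$, or a single fiber of length $3$. Checking each possibility, we find that the mass of good embeddings is
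\begin{equation}\label{eq:sieve}
\alpha_0-\alpha_2+\alpha_3+\tfrac12(\beta_+-\beta_-),
\end{equation}
where the terms are the following masses, with $f$ good throughout.
\begin{itemize}
\item $\alpha_0$ counts the maps $f$.
\item $\alpha_2$ counts the pairs $(f,D)$, where $D$ is a contracted divisor of degree $2$.
\item $\alpha_3$ counts the pairs $(f,T)$, where $T$ is a contracted divisor of degree $3$, with weight $r(T)-1$.
\item $\beta_+$ counts the triples $(f,D,D')$, where $D$ and $D'$ have degree $2$ and are contracted to distinct points. The term $\beta_-$ is defined in the same way, with $D$ over $\F_{q^2}$ and $D'=\overline D$.
\end{itemize}

The image of a map of type $(3,3)$ does not lie in a line. So, on such maps, the indicator function of the good ones is
\begin{equation}\label{eq:span}
1-\#\{\text{hyperplanes containing the image}\}+q\,\#\{\text{planes containing the image}\}.
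\end{equation}

\begin{lem}\label{lem:a0}
We have $\alpha_0=q^5(q^2+1)(q^3-2)/(q^2-1)$.
\end{lem}

\begin{proof}
We use \eqref{eq:span}, \eqref{eq:table} and Lemma \ref{lem:dd}. The maps of type $(3,3)$ have mass $(q^{12}-q^9+q^5)/(q^2-1)^2$. A split smooth hyperplane section contains $m_3^2=q^8\gamma^2$ of them. A non-split one contains $q^8(q^6-q^2)$, and a cone contains $q^{11}\gamma$. Smooth conics have mass $1/(q^2-1)^2$, and each is the image of $m_3$ such maps. Therefore
\[
\alpha_0=\frac{q^{12}-q^9+q^5}{(q^2-1)^2}-\frac{q^8}{2\gamma}-\frac{q^8}{2\gamma}-\frac{q^8}{(q-1)\gamma}+\frac{q^5}{(q^2-1)^2}.\qedhere
\]
\end{proof}

For the other terms, we write $Q=\{(y:x:z)\mid yz=\det x\}$, where $x$ is a symmetric $2\times2$ matrix. We set $p=(0:0:1)$ and $p'=(1:0:0)$. A point with $y\neq0$ is the graph of the matrix $x/y$. Thus a map $f$ whose image is not contained in $\{y=0\}$ is given by a symmetric matrix $M$ of rational functions, and
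\[
f^*\cS\simeq\cK(M):=\{v\in\cO^2\mid Mv\text{ is regular}\}.
\]
The map $f$ contracts $D$ to $p$ if and only if $\cK(M)\subset\cO(-D)^2$.

\begin{lem}\label{lem:a2}
We have $\alpha_2=(q^8-2q^5+q^3-2q^2+q)/(q-1)$.
\end{lem}

\begin{proof}
We may assume that $f(D)=p$. By Lemma \ref{lem:dd} (2), the map $f$ is given by a matrix $M$. We count the pairs $(M,D)$ with $M$ taken modulo constant matrices. By \eqref{eq:table}, the result has to be divided by $(q-1)\gamma^2$.

\smallskip
\noindent{\bf Step A. All maps of type $(3,3)$.}
Regard $M$ as a matrix $M'$ of rational sections of $\cO(D)$. Its polar part determines $\cK':=\cK(M')$, and $\cK(M)$ is the kernel of $M'\colon\cK'\to\cO_D(D)^2$. Hence $f$ has type $(3,3)$ and contracts $D$ to $p$ if and only if
\begin{enumerate}
\item[(i)] $\cK'\simeq\cO(-1)^2$, and
\item[(ii)] $M'\colon\cK'\to\cO(D)^2$ is an isomorphism at every point of $D$.
\end{enumerate}

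The number of polar parts with a given $\cK'$ does not depend on the twist by $\cO(D)$. So the polar parts satisfying (i) are counted by the maps of type $(1,1)$ not contained in $\{y=0\}$, modulo the $q^3$ translations. By Lemma \ref{lem:dd}, there are $\gamma q^4(q^2+1)$ maps of type $(1,1)$, and $\gamma q^3$ of them lie in $\{y=0\}$. By homogeneity, $\gamma q^4$ of them pass through $p$. Thus there are $q\gamma$ polar parts for which the inclusion $\iota\colon\cK'\to\cO^2$ vanishes at a point, which is then unique and rational. There are $(q^3-1)\gamma$ polar parts for which $\iota$ vanishes nowhere.

Each polar part comes from $q^9$ matrices $M'$, hence from $q^6$ modulo constants. They differ by regular symmetric matrices, whose values at the closed points $P\in D$ are arbitrary and independent. If $\iota$ has rank $j$ at $P$, then (ii) at $P$ asks that a uniformly distributed symmetric $j\times j$ matrix over the residue field be invertible. This has probability $1-q^{-\deg P}$ for $j=1,2$, and probability $1$ for $j=0$. By \eqref{eq:phi}, the sum over $D$ of the probability of (ii) is $q^2-1$ if $\iota$ vanishes nowhere, and $q^2$ otherwise. The number of pairs is therefore
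\[
q^6\gamma\bigl((q^3-1)(q^2-1)+q^3\bigr)=q^6\gamma(q^5-q^2+1).
\]

\noindent{\bf Step B. Degenerate maps.}
The hyperplanes containing the image correspond to the linear forms $\lambda$, up to scalar, such that $\lambda(M)$ is constant. Let $\psi(D)$ be the number of rational functions of degree $3$, modulo constants, whose polar divisor contains $D$. Then
\[
\psi(D)=\sum_{b\in\P^1(\F_q)}\varphi(D+b)=\varphi(D)\bigl(q^2-1+r(D)\bigr).
\]
Let $\psi'(D)$ be the same number computed over $\F_{q^2}$. Summing over the three types of rational divisors of degree $2$ gives
\[
\sum\psi=q^3\gamma,\qquad \sum\psi^2=\gamma(q-1)(q^6-2q^3+3q^2-q),\qquad \sum\psi'=\gamma(q+1)(q^6+q^2-q).
\]

The line $\lambda=0$ meets the conic $\det x=0$ in two rational points for $q(q+1)/2$ choices of $\lambda$. It meets the conic in two conjugate points for $q(q-1)/2$ choices, and is tangent to it for $q+1$ choices. The hyperplane section is then split, non-split, or a cone smooth at $p$. The number of $M$ modulo constants is $\psi(D)^2$, $\psi'(D)$ or $q^4\psi(D)$, respectively. For the cone, we use the proof of Lemma \ref{lem:dd} (2): there are $q\psi(D)$ choices of $u$, then $q^5$ choices of $f$, and we divide by $q^2$ constants.

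The image lies in a plane if and only if $M$ is, modulo constants, a function times a fixed invertible matrix. This gives $q^2\psi(D)$ possibilities. By \eqref{eq:span}, we must subtract
\begin{align*}
&\frac{q(q+1)}2\sum\psi^2+\frac{q(q-1)}2\sum\psi'+\bigl((q+1)q^4-q^3\bigr)\sum\psi\\
&\qquad=\gamma^2(q^6-q^3+2q^2-q)+q^6\gamma(q^2+q-1)
\end{align*}
from the result of Step A. Dividing by $(q-1)\gamma^2$ gives the assertion.
\end{proof}

\begin{lem}\label{lem:a3}
We have $\alpha_3=q$.
\end{lem}

\begin{proof}
A map of degree $6$ that contracts $T$ to $p$ and is not contained in $\{y=0\}$ has the form $(T^2:Tx:\det x)$. Here $x$ is a symmetric matrix of cubic forms with $\det x\perp T$. Such a map has type $(3,3)$, since $\cK(x/T)=\cO(-T)^2$. It is good if and only if the three entries of $x$ form a basis of $H^0(\cO_T(3))$.

In this case, the determinant defines a smooth conic disjoint from $T$ in the plane spanned by $T$. Every such conic arises from $q^3(q-1)\gamma$ matrices $x$. If $\kappa(T)$ is the number of these conics, then \eqref{eq:table} gives $\alpha_3=\gamma^{-1}\sum_T(r(T)-1)\kappa(T)$.

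There are $s_j=q^{5-j}-q^2$ smooth conics through $j\le2$ rational points. Through three non-collinear points, there are $(q-1)^2$ if the points are rational, and $q^2+q+1$ if they form one closed point. The divisors of non-zero weight are the $\gamma/6$ sums of three distinct rational points, the $\gamma/3$ closed points of degree $3$, and the $q(q+1)$ divisors $2a+b$ with $a\ne b$. Hence
\[
\alpha_3=\frac{s_0-3s_1+3s_2-(q-1)^2}{3}-\frac{s_0-(q^2+q+1)}{3}+\frac{s_0-2s_1+s_2}{q-1}=q.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:beta}
We have
\begin{align*}
\beta_+&=q^6-q^5-2q^3+5q^2-7q+2-\frac1{q-1},\\
\beta_-&=q^6-3q^5+4q^4-2q^3-q^2-3q+6-\frac3{q+1}.
\end{align*}
\end{lem}

\begin{proof}
The points $f(D)$ and $f(D')$ are opposite, since otherwise a non-zero section of $f^*\cS^\vee$ would have four zeros. For $\beta_+$, we may take them to be $p$ and $p'$. Then
\[
f=(RD^2:DD'x:R'D'^2),\qquad \det x=RR',
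\]
where $R$, $R'$ and the entries of $x$ are quadratic forms, and
\begin{equation}\label{eq:coprime}
D\perp D',\qquad D\perp R',\qquad D'\perp R.
\end{equation}
The image spans $\P^4$ if and only if the entries of $x$ form a basis of $H^0(\cO(2))$. Conversely, such data define a good map. Indeed, $f_0=(R:x:R')$ has type $(1,1)$. By \eqref{eq:coprime}, multiplying the two Lagrangian summands of $V$ by $D$ and $D'$ identifies $f_0^*\cS\otimes\cO(-2)$ with $f^*\cS$.

The basis $x$ and the determinant define a smooth conic that cuts out $R+R'$ on the Veronese conic $\P^1\subset\P^2$. For fixed divisors $D,D',R,R'$, each such conic arises from $(q-1)\gamma$ maps $f$. There are $q-s$ such conics, where $s$ is the number of rational singular members of the pencil through $R+R'$. Equivalently, $s$ is the number of Frobenius-stable unordered decompositions of $R+R'$ into two divisors of degree $2$. By \eqref{eq:table}, we obtain
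\begin{equation}\label{eq:beta}
\beta_+=\frac1\gamma\sum_{R,R'}(q-s)\,n,
\end{equation}
where $n$ is the number of pairs $(D,D')$ satisfying \eqref{eq:coprime}.

Set $\nu(R)=q+1-r(R)$. There are $\nu(R)$ divisors of degree $1$, and $q\nu(R)$ of degree $2$, that are disjoint from $R$. Suppose that the support of $R+R'$ contains $i$ closed points of degree $1$ and $j$ of degree $2$. M\"obius inversion over the common part of $D$ and $D'$ gives
\begin{equation}\label{eq:n}
n=\nu(R)\nu(R')(q^2-q-1+i)+\binom i2-q(i-1)+j.
\end{equation}
The possibilities are listed below. The letters $a,b,c,d$ denote distinct rational points, and $P,P'$ denote distinct closed points of degree $2$. Each row includes the pairs obtained by exchanging $R$ and $R'$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|l}
R\mid R' & \text{number}/\gamma & s & n\\ \hline
a+b\mid c+d & (q-2)/4 & 3 & q^4-3q^3+6q^2-10q+9\\
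P\mid P' & (q-2)/4 & 3 & q^4+q^3-2q^2-2q+1\\
a+b\mid P & q/2 & 1 & q^4-q^3+1\\
a+b\mid a+c & 1 & 2 & q^4-3q^3+5q^2-7q+5\\
2a\mid b+c & 1 & 2 & q^4-2q^3+3q^2-4q+3\\
2a\mid P & 1 & 2 & q^4-q^2+1\\
a+b\mid a+b & 1/(2q-2) & 2 & q^4-3q^3+4q^2-4q+2\\
P\mid P & 1/(2q+2) & 2 & q^4+q^3-2q^2-2q\\
2a\mid 2b & 1/(q-1) & 2 & q^4-q^3+q^2-q+1\\
2a\mid a+b & 2/(q-1) & 1 & q^4-2q^3+2q^2-2q+1\\
2a\mid 2a & 1/(q^2-q) & 1 & q^4-q^3
\end{array}
\]
Substituting in \eqref{eq:beta} gives $\beta_+$.

For $\beta_-$, we use coordinates with $z=\overline y$, so that $D'=\overline D$ and $R'=\overline R$. Each conic now arises from $(q+1)\gamma$ maps, because the scalar in $y$ is determined up to an element of norm one. By \eqref{eq:table}, formula \eqref{eq:beta} holds for $\beta_-$, with the sum taken over the divisors $R$ over $\F_{q^2}$. Formula \eqref{eq:n} holds with $\nu(R)\nu(R')$ replaced by $\nu(R)$ computed over $\F_{q^2}$. In the next table, $\zeta$ and $\zeta'$ are non-rational $\F_{q^2}$-points with $\zeta'\ne\zeta,\overline\zeta$.
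\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|l}
R & \text{number}/\gamma & s & n\\ \hline
\zeta+\zeta' & (q-2)/2 & 3 & q^4-q^3-2q^2+2q+3\\
\text{irreducible} & q/2 & 1 & q^4-q^3-1\\
a+\zeta & 1 & 2 & q^4-q^3-q^2+q+1\\
a+b & 1/(2q-2) & 2 & q^4-q^3\\
\zeta+\overline\zeta & 1/(2q+2) & 2 & q^4-q^3-2q^2+2q+2\\
2\zeta & 1/(q+1) & 2 & q^4-q^3-q^2+q+1\\
2a & 1/(q^2-q) & 1 & q^4-q^3
\end{array}
\]
This gives $\beta_-$.
\end{proof}

Substituting Lemmas \ref{lem:a0}--\ref{lem:beta} in \eqref{eq:sieve} and using Lemma \ref{lem:good}, we obtain the following.

\begin{prop}\label{prop:smooth}
The mass of quadratically normal smooth rational sextics on a quadric threefold is
\[
q^8-q^7+q^6-2q^5+q^4-3q^3+5q^2-3q+1-\frac{2q-1}{q^2-1}.
\]
\end{prop}

\subsection{Pairs of twisted cubics}

\begin{defn}\label{defn:admissible}
Let $\Gamma_1,\Gamma_2\subset Q$ be twisted cubics that span distinct hyperplanes and whose scheme-theoretic intersection is a reduced point $p$. Set $\Pi=\spn{\Gamma_1}\cap\spn{\Gamma_2}$, and write $\Gamma_i\cap\Pi=p+D_i$ as divisors on $\Gamma_i$. The pair $(\Gamma_1,\Gamma_2)$ is \emph{admissible} if the lines $\spn{D_1}$ and $\spn{D_2}$ are distinct.
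\end{defn}

\begin{prop}\label{prop:cubics}
Let $\rho_+$ be the mass of admissible ordered pairs over $\F_q$. Let $\rho_-$ be the mass of admissible ordered pairs $(\Gamma,\overline\Gamma)$ with $\Gamma$ over $\F_{q^2}$. Then
\[
\rho_+=q^7+q^6+q^5+q^3-4q^2+3q-1,\qquad \rho_-=q^7-q^6-q^5+q^3-2q^2+q+3.
\]
\end{prop}

\begin{proof}
A smooth quadric surface containing a twisted cubic is split, and the cubic is the graph of a map $\P^1\to\P^1$ of degree $2$. On the cone $\P(1,1,2)$, the twisted cubics are the graphs of the quotients $G/\ell$, where $G$ is a binary cubic form and $\ell$ is a linear form not dividing it. Such a curve passes through the vertex, where it is tangent to the ruling $\ell=0$. We divide the count according to the conic $K=Q\cap\Pi$.

\smallskip
\noindent{\bf Case A. $K$ is smooth.}
The schemes $p+D_i$ are divisors on $K\simeq\P^1$, and admissibility means $D_1\perp D_2$. We fix the two hyperplanes, the conic $K$ and the point $p=\infty$, and let $Q$ vary. The stabilizer of these data in $\PGL_5(\F_q)$ has order $q(q-1)\cdot(q^3(q-1))^2$.

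Fix $T=\infty+D$. In one of the hyperplanes, consider a quadric surface that cuts out $K$ on $\Pi$, together with a twisted cubic on it that cuts out $T$. There are $q^3(q-1)$ split smooth quadrics through $K$ with a chosen ruling. On each of them, identify $K$ with the diagonal. The forms of bidegree $(2,1)$ that restrict to a fixed equation of $T$ make up an affine plane. Such a form is irreducible if and only if it has no factor in the first variable alone. So the number of cubics of this bidegree is
\[
n(D)=\sum_{S\le T,\ \deg S\le2}\mu(S)\,q^{2-\deg S}.
\]
There are also $q^3$ cones through $K$, each with $(q-1)(q+1-r(T))$ cubics. In total we get $q^3(q-1)e(D)$ choices, where $e(D)=n(D)+q+1-r(T)$. The values are as follows, with $a,b$ distinct rational points different from $\infty$.
\[
\begin{array}{c|cccc}
D & a+b & \text{irreducible} & 2a\text{ or }\infty+a & 2\infty\\ \hline
n & q^2-3q+3 & q^2-q-1 & (q-1)^2 & q(q-1)\\
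e & (q-1)^2 & q^2-1 & q(q-1) & q^2
\end{array}
\]

Given such a choice in both hyperplanes, there are coordinates in which the possible quadric threefolds are
\[
x_1x_2+x_0^2+a_1x_0h_1+a_2x_0h_2+th_1h_2=0\qquad(t\in\F_q).
\]
Here $a_i=0$ exactly when the $i$-th surface is a cone. The half-discriminant is $t(a_1a_2-t)$ up to sign. Thus $q-2$ of these quadrics are smooth if both surfaces are smooth, and $q-1$ are smooth otherwise. The contribution to $\rho_+$ is
\[
A_+=\frac1{q(q-1)}\sum_{D_1\perp D_2}\bigl((q-1)e(D_1)e(D_2)-n(D_1)n(D_2)\bigr).
\]
For conjugate hyperplanes, we make one choice over $\F_{q^2}$ and use conjugate coordinates. Writing $e'$ and $n'$ for the functions over $\F_{q^2}$, we get
\[
A_-=\frac1{q(q-1)}\sum_{D\perp\overline D}\bigl((q-1)e'(D)-n'(D)\bigr).
\]

For $w=e,n$, we have
\[
\sum_{D_1\perp D_2}w(D_1)w(D_2)=\sum_S\mu(S)\Bigl(\sum_{D\ge S}w(D)\Bigr)^2,\qquad
\sum_{D\perp\overline D}w'(D)=\sum_S\mu(S)\sum_{D\ge S}w'(D),
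\]
where $S$ runs over the rational divisors of degree at most $2$. For $S=0$, $\infty$ and $a$, the inner sums of $e$ are $q^4$, $q^3$ and $(q-1)(q^2+1)$. Those of $n$ are $q^3(q-1)$, $q^2(q-1)$ and $(q-1)(q^2-q+1)$. For $\deg S=2$ they are given by the table. We obtain
\begin{align*}
\textstyle\sum e(D_1)e(D_2)&=q(q-1)(q^6+q^4-3q^3+5q^2-3q+1),\\
\textstyle\sum n(D_1)n(D_2)&=q(q-1)^2(q^5-q^4+q^3-4q^2+6q-4),\\
\textstyle\sum e'(D)&=q(q^2-1)(q^5-q^4+q^2-1),\\
\textstyle\sum n'(D)&=q(q^2-1)(q^5-q^4-q^3+2q^2-2),
\end{align*}
and hence
\begin{align*}
A_+&=q^7-2q^6+3q^5-6q^4+13q^3-18q^2+14q-5,\\
A_-&=q^7-2q^6-q^5+4q^4-q^3-4q^2+2q+3.
\end{align*}

In the remaining cases, we note that a line equal to both $\spn{D_1}$ and $\spn{D_2}$ must be a component of $K$. Indeed, it meets the length $5$ scheme $(p+D_1)\cup(p+D_2)\subset K$ with residual scheme $p$, hence in length $4$.

\smallskip
\noindent{\bf Case B. $K=m\cup m'$ has node $o$, and $p\in m\setminus\{o\}$.}
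The triples $(m,m',p)$ have mass $1/(q^2(q-1)^2)$. The hyperplanes through $\Pi$ cut out $q$ split smooth surfaces and one cone with vertex $o$. The cubics through $p$ are of two kinds.

A cubic of the \emph{first kind} lies on a smooth surface, meets $m$ in $p+a$ and meets $m'$ in a point $b$. On each smooth surface, there are $\varphi(p+a)$ of them for given $a\ne o$ and $b\ne o$. There are $q(q-1)^2$ of them with $a=b=o$, and $q^3(q-1)$ in total. The line $\spn D$ is not a component of $K$. We set
\[
w:=\sum_{a\ne o}\varphi(p+a)=(q-1)(q^2-q+1),\qquad w_2:=\sum_{a\ne o}\varphi(p+a)^2=(q-1)^5+q^2(q-1)^2.
\]

A cubic of the \emph{second kind} has $D\subset m'$. For given $D\not\ni o$, there are $\varphi(D)$ of them on each smooth surface. For given $D\ni o$, there are $q\varphi(D)$ of them, all on the cone.

Two cubics of the second kind are never admissible. Two of the first kind are admissible if and only if the surfaces, the points $a$ and the points $b$ are different. The number of such pairs is
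\[
q(q-1)\bigl(q(q-1)(w^2-w_2)+2qw\cdot q(q-1)^2\bigr).
\]
A mixed pair is admissible if and only if the surfaces are different and $b\notin D$. By \eqref{eq:phi}, a cubic of the first kind has $q^3(q-1)^2+w$ such partners if $b\ne o$, and $q^3(q-1)^2$ if $b=o$. So there are $2q^7(q-1)^3+2q^2w^2$ ordered mixed pairs. The contribution to $\rho_+$ is
\[
B_+=3q^6-5q^5+8q^4-14q^3+17q^2-11q+4.
\]

In a conjugate pair, both cubics are of the first kind. The surface and the points $a$, $b$ are non-rational, with $q^2-q$ choices each. Hence
\[
B_-=\frac{(q^2-q)^3(q^2-1)^2}{q^2(q-1)^2}=q(q-1)(q^2-1)^2.
\]

\smallskip
\noindent{\bf Case C. $K=m\cup m'$ has node $o=p$.}
A cubic through $o$ on a smooth surface has $\spn D=m$ or $m'$. Suppose that $\spn D=m$, and write $D=o+a$. The tangent line at $o$ is one of the $q$ lines of $\Pi$ through $o$ other than $m'$. On a given surface, each tangent line occurs for $q^2(q-1)$ cubics, and each $a\ne o$ occurs for $q(q-1)^2$ cubics.

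If both surfaces are smooth, we label the lines so that $\spn{D_1}=m$ and $\spn{D_2}=m'$. The remaining condition is that the two tangent lines at $o$ are different. This gives $q(q-1)(q^2-q+1)\cdot q^4(q-1)^2$ pairs.

Suppose that $\Gamma_2$ lies on the cone, and label the lines so that $\spn{D_1}=m$. There are $q$ choices for the surface containing $\Gamma_1$, and three possibilities for $\Gamma_2$.
\begin{itemize}
\item There are $q^3(q-1)^2$ curves $\Gamma_2$ tangent to neither $m$ nor $m'$. Then $\Gamma_1$ must avoid the second point of $\Gamma_2\cap m$, which leaves $q(q-1)(q^2-q+1)$ choices on each surface.
\item There are $q^3(q-1)$ curves $\Gamma_2$ tangent to $m$. Then $\spn{D_2}=m'$, and $\Gamma_1$ must not be tangent to $m$. This leaves $q^2(q-1)^2$ choices on each surface.
\item If $\Gamma_2$ is tangent to $m'$, then $\spn{D_2}=m$, and the pair is not admissible.
\end{itemize}
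This gives $q^5(q-1)^3(q^2+1)$ pairs, and as many with $\Gamma_1$ on the cone. Dividing by $q^3(q-1)^2$, we obtain
\[
C_+=q^2(q-1)(3q^2-q+3).
\]

In a conjugate pair, both surfaces are smooth and $m'=\overline m$. There are $q^2-q$ non-rational surfaces, and $q^2-q-1$ non-rational tangent lines other than $m'$. By \eqref{eq:table},
\[
C_-=\frac{(q^2-q)(q^2-q-1)\cdot q^4(q^2-1)}{q^3(q^2-1)}=q^2(q-1)(q^2-q-1).
\]

\smallskip
\noindent{\bf Case D. $K=2m$.}
The plane $\Pi$ is determined by $m$, and the two surfaces are cones with distinct vertices $o_1,o_2\in m$. We have $\Gamma_i\cap\Pi=o_i+2a_i$ with $a_i\in m$, and each value of $a_i$ occurs for $q^3(q-1)$ cubics. Moreover, $\spn{D_i}=m$ if and only if $p=a_i$. So, up to exchanging the indices, admissibility means that $p=o_1=a_2$ and that $p$, $a_1$, $o_2$ are distinct. This condition is not symmetric, so there are no conjugate pairs. The contribution to $\rho_+$ is
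\[
\frac{2\gamma\cdot q^6(q-1)^2}{q^3(q-1)\gamma}=2q^3(q-1).
\]

Thus $\rho_+=A_++B_++C_++2q^3(q-1)$ and $\rho_-=A_-+B_-+C_-$, which are the stated polynomials.
\end{proof}

\section{Two-ray games for singular conics}\label{sec:games}

In this section, $X$ is a $V_{22}$-variety. The ground field $k$ is algebraically closed, except where masses are computed.

\subsection{Flopping curves}

We use the notation of Theorem \ref{thm:games} (2). A \emph{bisecant} is a line on $Y$ meeting $Z$ in a scheme of length $2$.

\begin{lem}\label{lem:flop}
\begin{enumerate}
\item The flopping curves on $\widetilde X$ are the strict transforms of the lines $L'\ne L$ meeting $L$ and, if $L$ is special, the negative section $\sigma$ of $E_L$.
\item The flopping curves on $\widetilde Y$ are the strict transforms of the bisecants.
\item There is a bijection between these two sets of curves such that corresponding curves define the same valuation of the function field.
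\item A bisecant $l$ corresponds to $\sigma$ if and only if $Z\subset T_l$. For all other bisecants, $\mult_lF_Y=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A flopping curve not contained in $E_L$ comes from a curve in a plane through $L$. Since $X$ is an intersection of quadrics and contains no plane, this curve is a line. Conversely, lines meeting $L$ have anti-canonical degree $0$ on $\widetilde X$. On $E_L$, the divisor $-K_{\widetilde X}$ is the tautological class of $N_{L/X}^\vee(1)$. This bundle is $\cO(1)\oplus\cO(2)$ if $L$ is ordinary, and $\cO\oplus\cO(3)$ if $L$ is special.

(2) By \eqref{eq:classes}, a flopping curve has negative intersection with $F$, so it lies in $F\subset\mathrm{Bl}_Z\P^5$. The quadrics through $Z\subset\P^5$ are the minors of a $2\times5$ matrix of linear forms. They define the map $\mathrm{Bl}_Z\P^5\to\Gr(2,5)$ given by the row space. A fiber maps into a proper linear subspace of $\P^5$ on which $Z$ is cut out by a single quadric. Such a subspace meets $Z$ in a finite scheme, so it is at most a secant line. Hence every flopping curve comes from a bisecant. The converse follows from $-K_{\widetilde Y}\sim2H_Y-E_Z$.

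(3) A flop preserves discrepancies. On a smooth threefold, the divisorial valuations of discrepancy $1$ are exactly the orders of vanishing along curves. The flopping curves on either side correspond to those valuations whose center on the anti-canonical model is a closed point.

(4) Every bisecant lies in $\spn Z$, so $\mult_lF_Y\ge1$. Moreover, the conditions $\mult_lF_Y\ge2$, $F_Y=T_l$ and $Z\subset T_l$ are equiv.\ to each other.

Let $B\subset\widetilde X$ correspond to $l$. Take a section $s$ of $H_Y$, and denote the corresponding section of $-K_{\widetilde X}-E_L$ by $s'$. An anti-canonical section has the same order along a valuation on both sides of the flop. Hence \eqref{eq:classes} gives
\begin{equation}\label{eq:order}
\ord_B(s')+\mult_BE_L=\ord_l(s)+\mult_lF_Y.
\end{equation}
If $B=\sigma$, then $(-K_{\widetilde X}-E_L)\cdot\sigma=-1$, so the left-hand side is at least $2$. Taking $s$ general, we get $\mult_lF_Y\ge2$.

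Conversely, suppose that $F_Y=T_l$. Then $l$ is the only curve along which $F_Y$ is singular. If $L$ is special, it follows that $l$ corresponds to $\sigma$. Suppose that $L$ is ordinary. A general fiber of $E_L\to L$ misses the flopping curves and has degree $2$ with respect to $H_Y$. So the ruled surface $E_\Gamma$ of \eqref{eq:projection} is covered by irreducible curves $B'$ with $H_Y\cdot B'=2$. On this surface $H_Y^2=5$, and a ruling $f$ has $H_Y\cdot f=1$. The Hodge index theorem gives $B'^2=0$. Writing $H_Y$ in the basis $B',f$, we obtain $5=4/(B'\cdot f)$, which is impossible.
\end{proof}

\subsection{Two-ray game for reducible conics}

\begin{prop}\label{prop:reducible}
There is an equivalence between the triples $(X,L_1,L_2)$, where $L_1\ne L_2$ are incident lines, and the triples $(Q,\Gamma_1,\Gamma_2)$, where $(\Gamma_1,\Gamma_2)$ is admissible. It commutes with automorphisms of $k$ and with exchanging the two indices.
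\end{prop}

\begin{proof}
Apply Theorem \ref{thm:games} (2) to $L_1$. By Lemma \ref{lem:flop}, the triples $(X,L_1,L_2)$ correspond to the triples $(Y,Z,l)$, where $l$ is a bisecant and $Z\not\subset T_l$. Let $(Q,\Gamma_2)$ correspond to $(Y,l)$ by \eqref{eq:projection}, and let $\Gamma_1\subset Q$ be the image of $Z$.

The curve $\Gamma_1$ is the projection of a rational normal quintic from a secant line, so it is a twisted cubic. It does not lie in $\spn{\Gamma_2}$, since the strict transform of $Z$ does not lie in $E_l$. It meets $\Gamma_2$ in a scheme of length $(H_Y-2E_l)\cdot Z=1$.

Conversely, take any pair $(\Gamma_1,\Gamma_2)$ with these properties, and use the notation of Definition \ref{defn:admissible}. The strict transform of $\Gamma_1$ has $H_Y$-degree $5$ and meets $E_l$ in $D_1$. The image of $H^0(H_Y)\to H^0(\cO_{\P^1}(5))$ contains all sections vanishing on $D_1$. So $\Gamma_1$ is embedded in $Y$ as a rational normal quintic if and only if $H^0(H_Y)\to H^0(\cO_{D_1})$ is surjective.

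The quadrics through $\Gamma_2$ restrict onto the three-dimensional space of conics in $\Pi$ through $p+D_2$. Hence surjectivity means that the length $5$ scheme $(p+D_1)\cup(p+D_2)$ lies on only one conic. By B\'ezout's theorem, this fails if and only if its residual scheme with respect to some line has length at most $1$. Neither $p+D_i$ is collinear, so that residual scheme must be $p$, and the line must contain both $D_1$ and $D_2$. Thus surjectivity is equivalent to admissibility, and we obtain the equivalence. Every step commutes with automorphisms of $k$.

It remains to prove the symmetry. The composite map $\Phi\colon X\dashrightarrow Q$ is given by the sections of $H_Y$ vanishing on $l$. By \eqref{eq:order} and $\mult_lF_Y=1$, this space of sections is
\[
\{s\in H^0(X,-K_X)\mid\ord_{L_1}(s)\ge2,\ \ord_{L_2}(s)\ge2\}.
\]
So $\Phi$ does not depend on the order of the lines. The prime divisors of $X$ contracted by $\Phi$ are the transforms of $E_Z$ and $T_l$, and their images are $\Gamma_1$ and $\Gamma_2$. The valuations $\ord_{L_1}$ and $\ord_{L_2}$ are those of $F$ and $E_l$. Their centers on $Q$ are $Q\cap\spn{\Gamma_1}$ and $Q\cap\spn{\Gamma_2}$, respectively. Hence $\Phi$ determines the two cubics, and exchanging the lines exchanges them.
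\end{proof}

\subsection{Two-ray game for double lines}

A non-reduced conic supported on a line $L$ is given by a quotient $N_{L/X}^\vee\to\cO(-1)$. So there is exactly one such conic if $L$ is special, and none if $L$ is ordinary.

\begin{prop}\label{prop:special}
The mass of pairs $(X,L)$ over $\F_q$ with $L$ special is $q^5-q^3/(q-1)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:flop} and Galois descent, we have to count the triples $(Y,Z,l)$, where $l$ is a bisecant and $Z\subset T_l$. Let $(Q,\Gamma)$ correspond to $(Y,l)$. Then $Z$ lifts to a section of $E_\Gamma\to\Gamma$, since its $H_Q$-degree is $3$. Conversely, a section of $H_Y$-degree $5$ has degree $2$ with respect to $E_l$.

The restriction of $H_Y$ to $E_\Gamma$ is the tautological class of $\cG:=N^\vee_{\Gamma/Q}(2H_Q)$. This is a globally generated bundle of rank $2$ and degree $5$ on $\P^1$, so $h^0(\cG)=7$. The image $U$ of $H^0(H_Y)\to H^0(\cG)$ generates $\cG$. It has dimension $6$, because the kernel is $H^0(2E_l)$.

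A section of $H_Y$-degree $5$ is a quotient $\cG\to\cO(5)$. Its kernel is generated by a nowhere vanishing $s\in H^0(\cG)$. The section is embedded in $Y$ as a rational normal quintic if and only if $s\notin U$. We must count these $s$ up to scalar.

The equation of $\spn\Gamma$ gives an exact sequence
\[
0\to\cO(3)\to\cG\to\cR\to0.
\]
The space $U$ is the preimage of a two-dimensional subspace $U'\subset H^0(\cR)$ that generates $\cR$. Let $b\in H^0(\cR)$ be the image of $s$.

Suppose that $Q\cap\spn\Gamma$ is smooth. By \eqref{eq:table}, these pairs $(Q,\Gamma)$ have mass $2m_2/(2\gamma^2)=q^2/\gamma$. We have $\cR=\cO(2)$, and $U'$ is a base-point free pencil. A section $b$ with divisor $D$ has $q^2\varphi(D)$ nowhere vanishing lifts. Over the pencil we have $\sum r(D)=q+1$, and hence $\sum\varphi(D)=\gamma$. By \eqref{eq:phi}, the number of choices of $s$ is $q^2(q-1)\gamma$.

Suppose that $Q\cap\spn\Gamma$ is a cone with vertex $o\in\Gamma$. These pairs have mass $m_2/(q^3(q-1)\gamma)=1/(q(q-1))$. The sheaf $\cR$ has degree $2$ and has torsion exactly at $o$. The space $U'$ injects into the sections of $\cR/\text{torsion}$, because an intersection of two quadric surfaces has degree $4$ and cannot contain $\Gamma$ doubly. Thus $\cR\simeq\cO(1)\oplus\cO_o$.

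The space $U'$ maps isomorphically onto the fiber of $\cR$ at $o$. Scale $b$ so that it lies in a fixed non-trivial coset of $U'$. Then $b$ is determined by its value $b(o)$, which must be non-zero. Let $b'$ be the image of $b$ in $H^0(\cO(1))$.
\begin{itemize}
\item For $q(q-1)$ values of $b$, the section $b'$ vanishes at a point other than $o$. Each has $q^3(q-1)$ nowhere vanishing lifts.
\item For one value of $b$, we have $b'=0$. Its lifts are sections of a subbundle $\cO(4)$, so they all have zeros.
\item For the remaining $q-2$ values, $b'$ vanishes only at $o$. All $q^4$ lifts are nowhere vanishing.
\end{itemize}
This gives $q^4(q^2-q-1)$ choices of $s$. The total mass is
\[
q^4(q-1)+\frac{q^3(q^2-q-1)}{q-1}=q^5-\frac{q^3}{q-1}.\qedhere
\]
\end{proof}

\subsection{The Hilbert scheme of conics}

\begin{thm}\label{thm:plane}
Every conic $C\subset X$ satisfies $H^1(N_{C/X})=0$, and the Hilbert scheme of conics on $X$ is isomorphic to $\P^2$.
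\end{thm}

\begin{proof}
Since $\chi(N_{C/X})=2$, the first assertion amounts to $h^0(N_{C/X})\le2$.

There are infinitely many lines on $X$, because $\chi(N_{L/X})=1$ for every line $L$. Only finitely many of them meet a given line or a given smooth conic, because these give flopping curves in Theorem \ref{thm:games}. So we can choose a line $L$ that is disjoint from $C$ and from every line meeting $C$. A neighborhood of $C$ is then identified with an open subset of $\widetilde Y$ disjoint from $F$ and from the flopping curves. On it, we have $-K_X\sim H_Y\sim E_Z$.

The components of $C$ have $H_Y$-degree $1$ or $2$, so none of them lies in $E_Z$. Thus $\tau|_C$ is generically an embedding, and it cannot factor through a line. Hence $H^0(H_Y)\to H^0(\cO_C(1))$ is surjective, and $\tau$ embeds $C$ as a conic in $Y$. The scheme $\Delta=C\cap E_Z$ becomes a subscheme of $Z$ of length $2$. The same holds for nearby conics, so we get a linear map
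\[
H^0(N_{C/X})\to T_\Delta\Hilb^2(Z)\simeq k^2.
\]
We show that it is injective.

Since $Y$ is an intersection of quadrics and contains no plane, we have $\spn C\cap Y=C$. No component of $C$ is a bisecant, so the line $\spn\Delta$ does not lie on $Y$. Write $Y=\Gr(2,W)\cap\P^6$. Then $\spn\Delta$ contains a bivector $w_0$ of rank $4$. Let $W_0\subset W$ be its support. We denote the Pl\"ucker quadrics by $w\mapsto\pi(w)\in\bigwedge^4W\simeq W^\vee$. The contraction of $w$ with $\pi(w)$ vanishes identically.

Consider a first-order deformation of $C$ in $Y$ that contains the constant deformation of $\Delta$. Its plane contains $w_0$. On this plane we have $\pi(w)=\kappa(w)\pi(w_0)$, where $\kappa$ is an equation of the deformed conic. Since $\kappa$ is not a zero divisor, the contraction of $w$ with $\pi(w_0)$ vanishes on the plane. So the deformed plane lies in $\P(\bigwedge^2W_0)\cap\P^6$.

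In this linear space, $Y$ is cut out by one quadric. Since $Y$ contains no surface of degree at most $2$, the linear space is a plane. Hence the deformation is trivial in $Y$. The original section of $N_{C/X}$ therefore vanishes outside $E_Z$, so it is zero. This proves the first assertion.

In characteristic zero, the second assertion is \cite[Theorem 1.1.1]{KPS}. In positive characteristic, lift $X$ to the Witt vectors. The relative Hilbert scheme of conics is projective, and it is smooth by the first assertion. Its geometric generic fiber is $\P^2$. So the special fiber is a smooth surface of Picard rank $1$ with ample anti-canonical divisor of degree $9$, that is, $\P^2$.
\end{proof}

\section{$V_{22}$-varieties over finite fields}\label{sec:count}

\subsection{The mass formula}

\begin{thm}\label{thm:pairs}
The masses of the pairs $(X,C)$ are as stated in Theorem \ref{thm:intro2} (2).
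\end{thm}

\begin{proof}
Curves of genus $0$ over $\F_q$ are rational, so the case of smooth conics follows from Theorem \ref{thm:games} (1) and Proposition \ref{prop:smooth}. The case of double lines is Proposition \ref{prop:special}.

By Proposition \ref{prop:reducible} and Galois descent, the ordered pairs of incident rational lines have mass $\rho_+$, and the ordered pairs of incident conjugate lines have mass $\rho_-$. So the pairs of distinct lines, taken without order, have mass $(\rho_++\rho_-)/2$. By Proposition \ref{prop:cubics}, this equals $q^7+q^3-3q^2+2q+1$.
\end{proof}

\begin{thm}\label{thm:mass}
The mass of $V_{22}$-varieties over $\F_q$ is $(q^8-q^7-q^3+q^2-1)/(q^2-1)$.
\end{thm}

\begin{proof}
The sum of the three masses in Theorem \ref{thm:pairs} is
\[
\frac{q^{10}-q^7-q^5-q-1}{q^2-1}=(q^2+q+1)\cdot\frac{q^8-q^7-q^3+q^2-1}{q^2-1}.
\]
Every form of $\P^2$ over a finite field is split. So, by Theorem \ref{thm:plane}, each $V_{22}$-variety over $\F_q$ contains exactly $q^2+q+1$ conics. Dividing by this number gives the assertion.
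\end{proof}

\begin{thm}\label{thm:finite}
The mass of $V_{22}$-varieties over $\F_q$ with finite geometric automorphism group is $(q-1)(q^5+q^3+q-1)$.
\end{thm}

\begin{proof}
By \cite[Theorem 1.1 and Section 5]{IKTT}, the other $V_{22}$-varieties over $\F_q$ are the forms of the following varieties, which are defined over $\F_q$ and are geometrically distinct.
\begin{itemize}
\item One variety with reduced automorphism group $\mathbb G_m\rtimes\Z/2\Z$, with action by inversion, for each point of $\P^1(\F_q)\setminus\{(0:1),(1:1),(5:4),(1:0)\}$.
\item If $\gcd(q,10)=1$, one variety with group $\PGL_2$ and one with group $\mathbb G_a\rtimes\mu_4$.
\end{itemize}
By Lang's theorem, the forms of one such variety have mass
\[
\frac12\Bigl(\frac1{q-1}+\frac1{q+1}\Bigr)=\frac q{q^2-1},\qquad \frac1\gamma,\qquad \frac1q,
\]
respectively. The first of these numbers is the sum of the other two. The first family has $q-3$ members if $\gcd(q,10)=1$, and $q-2$ members otherwise. So the total mass is $q(q-2)/(q^2-1)$ in every characteristic. We subtract it from the mass in Theorem \ref{thm:mass}.
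\end{proof}

\begin{rem}
The computation passes two checks that are not built into it. The three masses of Theorem \ref{thm:pairs} are obtained without Theorem \ref{thm:plane}, and their sum is divisible by $q^2+q+1$. Moreover, the poles at $q=\pm1$ in Theorem \ref{thm:mass} cancel exactly against those coming from the classification in \cite{IKTT}.
\end{rem}

\subsection{The moduli stack over $\C$}

Let $\mathcal H$ be the subscheme of the Hilbert scheme of $\P^{13}_\Z$ that parametrizes anti-canonically embedded $V_{22}$-varieties. Let $\mathcal H^{\mathrm{fin}}$ be the open subscheme on which $\PGL_{14}$ has zero-dimensional stabilizers. Then $\cM=[\mathcal H_\C/\PGL_{14}]$, and by definition $E(\cM)=E(\mathcal H_\C)/E(\PGL_{14})$. The same applies to $\cM^{\mathrm{fin}}$.

\begin{cor}\label{cor:E}
The functions $E(\cM;u,v)$ and $E(\cM^{\mathrm{fin}};u,v)$ are obtained by substituting $q=uv$ in Theorems \ref{thm:mass} and \ref{thm:finite}, respectively.
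\end{cor}

\begin{proof}
The numbers $\#\mathcal H(\F_q)$ and $\#\mathcal H^{\mathrm{fin}}(\F_q)$ are the two masses multiplied by $\#\PGL_{14}(\F_q)$. In particular, they are polynomials in $q$. By Katz's theorem \cite[Appendix]{HRV}, if a separated scheme of finite type over $\Z$ has $P(q)$ points over every finite field $\F_q$ for a polynomial $P$, then the Hodge--Deligne polynomial of its complex fiber is $P(uv)$. We apply this to $\mathcal H$, $\mathcal H^{\mathrm{fin}}$ and $\PGL_{14}$.
\end{proof}

\end{document}
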